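# Delegation Beats Assistance at Every Pricing Equilibrium of the Three-Product Shopping Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** A retail platform can offer an AI assistant, which shortlists two products for a salience-biased consumer, or an AI agent, which chooses for her. Guo, Xu, and Zhang (2026) show that in a three-product market the platform weakly prefers the agent and hosts the two best products. Their result requires a salience weight of at least one half and a pure-strategy pricing equilibrium, which need not exist. We remove both requirements. First, for every salience weight in $(0,1)$ and all qualities, this design earns strictly more than any pure, mixed, or sufficiently accurate approximate equilibrium under the assistant. Approximate equilibria always exist. Second, for weights of at least $3/4$, the assistant's equilibrium is unique even among mixed strategies. Third, for pure equilibria the ranking holds with any number of products.

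**Keywords:** AI-mediated shopping, salience, vertical differentiation, mixed strategies, platform design

## 1. Introduction

An AI shopping interface can narrow a consumer's options or make the choice itself. Sellers price differently in the two cases. Guo, Xu, and Zhang (2026), henceforth GXZ, study this difference in a market with three vertically differentiated products. Their assistant shows each consumer her two best products. She compares them with a weight $\delta$ on the less salient attribute. Their agent selects the best product directly.

The assistant has two opposing effects on revenue. Price salience lowers willingness to pay for quality. Shortlisting can soften competition, because the middle firm may give up low-valuation buyers. GXZ's design result, their Proposition 7, says that the platform nevertheless weakly prefers the agent. It assumes $\delta\ge1/2$ and excludes a region $\mathcal R_\varnothing$ in which the assistant's pricing game has no pure equilibrium. They leave the design question open there. We therefore ask:

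*Can randomized prices, or stronger distortion, make assistance the more profitable design?*

First, we show that they cannot. For every $\delta\in(0,1)$ and every three-product market, delegation with the two best products earns strictly more than every equilibrium under assistance. The proof uses incentives at the highest price each firm ever charges, so we do not need to compute mixed equilibria.

Second, for $\delta\ge3/4$ the three-product assistant game has exactly one equilibrium. Its prices are $\delta$ times the delegation prices. Niche pricing and nonexistence of pure equilibrium are thus confined to $\delta<3/4$.

Third, with any number of products, delegation beats every pure equilibrium under assistance. For $\delta\ge3/4$, a pure equilibrium exists and is unique.

Two limits remain. With four or more products, we do not rank mixed equilibria. For $\delta<3/4$, we prove that approximate equilibria exist, but we obtain an exact equilibrium only after adjusting demand at salience ties.

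## 2. Related Literature

### 2.1. AI Intermediation

The model, the distinction between market-sharing and niche pricing, and the three-product pure equilibria for $\delta\ge1/2$ are due to GXZ. They also observe that market-sharing prices equal $\delta$ times delegation prices. El Housni and Ibn Brahim (2026) study assortment choice when an AI shortlists products with given revenues. Achim (2026) studies how shopping agents change marketplace commissions. These two papers do not compare assistance with delegation under salience.

### 2.2. Salience and Vertical Differentiation

The choice rule comes from Bordalo et al. (2013, 2016). Preferences are those of Mussa and Rosen (1978), and delegation yields the usual vertical pricing game in the tradition of Shaked and Sutton (1982). Its many-firm first-order system is standard; Bos and Marini (2018) give a covered-market version. Jing (2004) studies when profits increase with quality.

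### 2.3. Mixed Pricing

Arguments at the ends of price supports go back to Varian (1980) and Kreps and Scheinkman (1983). They are useful here because price is salient whenever a firm makes a sale at its highest price. For exact existence we use the endogenous sharing rules of Simon and Zame (1990).

## 3. Model Setup

### 3.1. Firms, Platform, and Consumers

There are $N\ge3$ firms with zero costs and qualities $q_1>\dots>q_N>0$. The model of GXZ is the case $N=3$. Consumer types $\theta$ are uniform on $[0,\Theta]$. Product $i$ gives true utility $\theta q_i-p_i$, and not buying gives zero.

The platform chooses an AI mode and an assortment of two hosted products. It receives a share $\tau\in(0,1)$ of their revenue. Firms then simultaneously choose prices in $[0,p^{\max}]$, where $p^{\max}\ge\Theta q_1/\delta$. Both modes reach all $N$ products, so hosting does not affect the pricing game.

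### 3.2. Salience and the AI Modes

Under *delegation*, the consumer buys the product with the highest true utility if that utility is nonnegative.

Under *assistance*, she is shown the two products $i,j$ with the highest true utilities. Quality is salient if
$$\frac{|q_i-q_j|}{q_i+q_j}>\frac{|p_i-p_j|}{p_i+p_j},$$
where $0/0=0$. Price is salient under the reverse inequality, and equality is a *salience tie*. In these three cases she perceives utility $\theta q-\delta p$, $\delta\theta q-p$, and $\theta q-p$, respectively. She buys the product with the higher perceived utility if it is nonnegative. We allow every $\delta\in(0,1]$. At $\delta=1$ the two modes generate the same demands.

### 3.3. Normalization and Outcomes

Choose units so that $\Theta=1$ and $q_1-q_2=1$, and put
$$\gamma=q_2-q_3,\qquad \lambda=\frac{\gamma}{1+\gamma},\qquad \mu=1-\lambda.$$
We use scaled prices $P_i=p_i/\delta$. With demand $D_i$, firm $i$'s scaled revenue is $P_iD_i$, and its actual revenue is $\delta P_iD_i$. An *$\eta$-equilibrium* is a mixed strategy profile from which no firm can gain more than $\eta$ in scaled revenue.

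Let $D_i^0$ be the demand that would arise if price were salient in every comparison. Let $D_i^+(P)=\limsup_{P'\to P}D_i(P')$, allowing $P'=P$. A mixed profile $\sigma$ and a revenue vector $r$ form an *admissible outcome* if, for every $i$,
$$r_i\ge y\,\mathbb E D_i^0(y,P_{-i})\quad\text{for every feasible }y,\tag{1}$$
$$r_i\le y\,\mathbb E D_i^+(y,P_{-i})\quad\text{for every }y\in\operatorname{supp}\sigma_i.\tag{2}$$
This notion lets us treat exact and approximate equilibria together.

Finally, set $q_{N+1}=P_{N+1}=0$. Let $\varphi_i$ be the linear interpolation at $q_i$ between $(q_{i-1},P_{i-1})$ and $(q_{i+1},P_{i+1})$. The system
$$2P_1=1+P_2,\qquad 2P_i=\varphi_i\quad(2\le i\le N)\tag{3}$$
defines a contraction in the maximum norm. It has a unique solution $P^*$, which is positive.

## 4. Pricing under the AI Assistant

### 4.1. Existence

**Lemma 1.** *For all $N$, $\delta$, and qualities:*

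*(i) An $\eta$-equilibrium exists for every $\eta>0$.*

*(ii) An exact mixed equilibrium exists after revenues at salience ties are replaced by suitable convex combinations of their limiting values.*

*(iii) Every Nash equilibrium is admissible. So is every equilibrium in (ii), and every limit of the strategies and revenues of $\eta$-equilibria as $\eta\to0$.*

The next lemma reduces the assortment comparison to the two best products.

**Lemma 2.** *In an admissible outcome with $N=3$, $r_3\le\min\{r_1,r_2\}$. In a pure admissible outcome with any $N$, $r_1>\dots>r_N$.*

### 4.2. Weak Distortion

**Proposition 1.**

*(i) If $\delta\ge3/4$, then $P^*$ is a Nash equilibrium and is the only pure admissible outcome. Its scaled revenues $r^*$ do not depend on $\delta$.*

*(ii) If $\delta\ge3/4$ and $N=3$, it is the only admissible outcome.*

*(iii) If $\delta<3/4$ and $N\ge4$, there are qualities for which $P^*$ is not an equilibrium.*

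The threshold has a simple source. A firm that retreats to a niche against a close lower-quality rival keeps about a fraction $1-\delta$ of the contested market. By halving its price it can win about half of that market. Halving is profitable when $1-\delta<1/4$.

### 4.3. Strong Distortion

**Proposition 2.** *Let $\delta\le3/4$. Every admissible outcome with $N=3$, and every pure admissible outcome with any $N$, satisfies*
$$\delta(r_1+r_2)<R(\lambda):=\frac{4+\lambda}{(4-\lambda)^2}.$$

At its highest price, firm 2 either competes at both margins or serves only a niche. In the first case its demand is elastic, and in the second it is small. Randomization by its rivals only averages these two cases.

## 5. Pricing under the AI Agent

**Lemma 3.** *Under delegation, $P^*$ is the unique pure equilibrium. If $N=3$, it is the unique equilibrium. The unique best assortment is $\{1,2\}$, and $r_1^*+r_2^*\ge R(\lambda)$.*

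For $N=3$, the pure equilibrium and the best assortment are due to GXZ.

## 6. Platform Design

Let $\Pi^g=\tau(r_1^*+r_2^*)$ be the platform's profit under delegation with assortment $\{1,2\}$.

**Proposition 3 (Main result).** *Fix any $\delta\in(0,1)$ and any qualities. Under assistance, with any assortment, expected platform profit is strictly below $\Pi^g$ in each of the following:*

*(i) every pure or mixed Nash equilibrium when $N=3$, including those of Lemma 1(ii);*

*(ii) every $\eta$-equilibrium when $N=3$ and $\eta\le\eta_0$, where $\eta_0>0$ depends on the parameters;*

*(iii) every pure Nash equilibrium, for any $N\ge3$.*

By Lemma 1, the three-product statement is never vacuous. It determines the platform's design throughout $\mathcal R_\varnothing$ without selecting among equilibria. In particular, GXZ's comparisons of the preferred AI design with the no-AI optimum hold on their whole parameter space.

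## 7. Conclusion

For *platform operators*, the case for delegation in the three-product model does not depend on pure pricing or moderate distortion. Shortlisting may soften competition, but it never makes up for the revenue lost to price salience. For *sellers*, a niche strategy can arise in equilibrium only when $\delta<3/4$.

Two questions remain open. The first is whether Proposition 3 extends to mixed equilibria with $N\ge4$. The second is whether an exact equilibrium always exists without the adjustment in Lemma 1(ii).

## Appendix A. Technical Details

### A.1. Notation

Put $\varepsilon=1-\delta$ and
$$v_i(\theta)=\theta q_i-P_i,\qquad z_i=\frac{P_i}{q_i},\qquad m_{ij}=\frac{P_i-P_j}{q_i-q_j},\qquad L_i=\max_{k>i}m_{ik},\qquad L_N=0.$$
For $i<j<k$, $m_{ik}$ is a weighted average of $m_{ij}$ and $m_{jk}$. Likewise, $z_i$ is a weighted average of $m_{ij}$ and $z_j$. Hence $z_i>z_j$, $m_{ij}>z_i$, and $m_{ij}>z_j$ are equivalent.

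True utility is $\delta v_i(\theta/\delta)$, and price-salient utility is $\delta v_i(\theta)$. For type $\theta$, say that $i$ *outranks* $j$ if $v_i(\theta/\delta)>v_j(\theta/\delta)$, and *beats* $j$ if $v_i(\theta)>v_j(\theta)$. "Higher" and "lower" products refer to quality. A lower product that outranks a higher one also beats it. The *partner* of a shown product is the best-ranked other product. We ignore the finitely many indifferent types.

For three consecutive firms, write their prices as $a,b,c$ and rescale their quality gaps to $1$ and $\gamma$, with $\lambda,\mu$ as before. Unless stated otherwise, these are firms $1,2,3$. Define
$$h=a-b,\qquad m=\frac{b-c}{\gamma},\qquad t=\mu(a-c),\qquad \varphi=\lambda a+\mu c,\qquad \kappa=\frac{\varepsilon}{1-\delta\lambda}.$$
Then
$$t=\mu h+\lambda m=\frac{\varphi-c}{\gamma},\qquad h-m=\frac{\varphi-b}{\lambda},\qquad h-t=\varphi-b=\gamma(t-m),$$
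$$\gamma(m-\delta t)=b-\delta\lambda a-(1-\delta\lambda)c.\tag{A.1}$$
Call the prices *shared* if $m<\delta t$ and *niche* otherwise. Shared prices remain shared when $b$ falls or $c$ rises. At niche prices, $t\ge\mu h+\delta\lambda t$ and $\gamma(t-m)\le\gamma m\varepsilon/\delta$. Therefore
$$h-\delta t\le\kappa h,\qquad\text{and}\qquad h-t\le b/3\ \text{ if }\delta\ge3/4.\tag{A.2}$$

### A.2. Demand

Let $X_i\subset[0,1]$ be the set of types who buy $i$ when price is always salient. Its length is $D_i^0$.

**Lemma A.1.**

*(a) If $\theta\in X_i$, then $\theta\ge\max\{z_i,\delta L_i\}$ and $\theta\le m_{ji}$ for all $j<i$.*

*(b) If $\theta\in X_i$ and $\theta<m_{i,i+1}$, then $\theta\ge\delta m_{j,i+1}$ for some $j<i$.*

*(c) Omitting terms that involve nonexistent firms, $\theta\in X_i$ whenever*
$$\max\{z_i,\,m_{i,i+1},\,\min(L_i,\delta L_{i+1})\}<\theta<\min\{1,\,m_{i-1,i},\,\delta\min_{j<i-1}m_{ji}\}.$$

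*(d) $X_i$ grows weakly as $P_i$ falls. If $X_2$ is nonempty, it is an interval with right endpoint $\min\{1,h\}$.*

*(e) If $N=3$, then $X_3=(z_3,\min\{1,m,t,\delta\max(m,t)\})$.*

*Proof.* (a) A lower product that outranked $i$ would be its partner and would beat it. A higher product is either the partner or is outranked by $i$, and in both cases $i$ beats it.

(b) A lower partner either is $i+1$ or outranks, and hence beats, $i+1$. It would then beat $i$. So the partner is a higher product, and it outranks $i+1$.

(c) By the upper bound, $i$ outranks every $j<i-1$ and beats every higher product. If $\theta>L_i$, it also outranks and beats every lower product. Otherwise it outranks and beats $i+1$, which outranks all products below it. In both cases $i$ is shown and beats its partner.

(d) A price cut does not change a shown product's partner. Next let $\theta\in X_2$ and $\theta<\theta'<\min\{1,h\}$. Product 2 is shown to $\theta'$ and beats product 1. Suppose its partner there is $k>2$. By single crossing, its partner at $\theta$ is some $k_0\ge k$, and $v_2(\theta)\ge v_{k_0}(\theta)\ge v_k(\theta)$. So 2 beats $k$ at $\theta'$.

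(e) Product 3 is shown iff it outranks at least one rival. Combine this with (a). ∎

In particular,
$$X_1\subset[h,1],\qquad X_2\subset[\max\{z_2,\delta m,\min(m,\delta t)\},\,h].\tag{A.3}$$

**Lemma A.2.** *$D_i^0$ is continuous, and $D_i\ge D_i^0$. Product $i$ makes additional sales only against a lower partner $j$ with $z_j\ge z_i$. Also, $D_i\le(m_{i-1,i})_+$ for $i\ge2$.*

*Proof.* Continuity follows from dominated convergence. Consider a pair $i<j$. If $z_i>z_j$, price is salient. Suppose $z_i\le z_j$. Perceived utilities are proportional to $q(\theta-wz)$ for a common $w\in\{\delta^2,\delta,1\}$, with $w=1$ under price salience. So $j$ is never bought, and $i$ is bought iff $\theta\ge wz_i$. For the last claim, a buyer of $i$ either compares it with $i-1$ under price salience or ranks it above $i-1$. ∎

**Lemma A.3 (Halving).** *Let $\delta\ge3/4$, and let $i$ be the middle firm at niche prices, with $z_i>z_{i+1}$ and $D_i^0(b)>0$. Suppose that $m_{j,i+1}\ge\min\{t,h\}$ for all $j<i$, and that the upper bound in Lemma A.1(c) at price $b/2$ is $h+b/2$. Then $D_i^0(b/2)>2D_i^0(b)$.*

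*Proof.* Let $M=\max\{L_i,t\}$. Then $X_i\subset[\delta M,h]$. This follows from Lemma A.1(a) if $t\le m$. If $t>m$, then $h>t$, and we also use part (b). At price $b/2$, both $z_i$ and $L_i$ are at most $M/2$. By part (c) and (A.2),
$$D_i^0(b/2)-2D_i^0(b)\ge b/2-h+(2\delta-\tfrac12)M\ge b/2-h+t>0.\qquad∎$$

### A.3. The Highest Prices

Fix an admissible outcome. Let $\bar P_i=\max\operatorname{supp}\sigma_i$ and $\bar z_i=\bar P_i/q_i$. Write
$$\bar a=\bar P_1,\qquad \beta=\bar P_2,\qquad \bar c=\bar P_3,\qquad \bar h=\bar a-\beta,\qquad x=\beta/\bar h.$$
A *state* is a vector of rivals' prices in their supports.

**Lemma A.4.**

*(i) We have $r_1\ge1/4$, every $r_i>0$, and $\bar z_1>\dots>\bar z_N$. The price $\bar P_i$ maximizes $y\,\mathbb ED_i^0(y,P_{-i})$, with value $r_i$. Moreover, $0<\bar h<1$ and $r_1\le(1+x)\bar h(1-\bar h)$.*

*(ii) If $\delta x<\gamma$, then $\bar a=(1+\mathbb Eb)/2<1$, $r_1=\bar a^2$, and $\beta\le x/(2+x)$.*

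*(iii) Suppose $N=3$ or $\sigma$ is pure. For some $\alpha\in[0,1]$ and $d=\kappa+\alpha(1-\kappa)$,*
$$x(1+\alpha/\gamma)\le d,\qquad r_2\le xd\,\bar h^2.\tag{A.4}$$
*Hence $x\le\max\{\lambda,\kappa\}$. If $\delta x\ge\gamma$, then $\lambda<x\le\kappa$ and $\delta<1-\delta\lambda$.*

*Proof.* (i) At price $1/2$, firm 1 sells to every type above $1/2$. Suppose $r_j>0$ for all $j<i$. By (2), firm $j$ never prices below $r_j$. Lemma A.1(c) then gives firm $i$ positive demand at a small positive price, so $r_i>0$.

Now argue upward from $i=N$. If $\bar z_i>\bar z_k$ for all $k>i$, Lemma A.2 gives $D_i^+=D_i^0$ at $\bar P_i$ in every state. The maximization claim follows from (1) and (2). For $i\ge2$, positive demand requires $\bar z_i<m_{i-1,i}$ in some state, so $\bar z_i<\bar z_{i-1}$. The remaining claims follow from (A.3).

(ii) For $a$ near $\bar a$, every state has $\delta L_2\le\delta\beta/\gamma<a-\beta\le h$ and $z_1<h$. Thus $D_1^0=(1-h)_+$. A small price cut is unprofitable, so $\bar a\Pr(h<1)\le\mathbb E(1-h)_+$. This gives $\bar a\le1-\bar h$, that is, $(2+x)\bar h\le1$. Since $\bar a<1$, revenue near $\bar a$ is $a(1-a+\mathbb Eb)$. Its first-order condition gives the rest.

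(iii) Put $b=\beta$. Every state has $z_2<m$ and $\delta L_3<m$. The second inequality is trivial for $N=3$, and follows from $D_3^0>0$ when $\sigma$ is pure.

In a shared state, $D_2^0=h-m\le\bar h$, and a price cut raises demand at rate $1+1/\gamma$. In a niche state with positive demand, $D_2^0\le\kappa\bar h$ by (A.2) and (A.3). By Lemma A.1(d), a cut raises demand there at rate at least 1.

Let $\alpha$ be the probability of a shared state, conditional on positive demand. Optimality of $\beta$ and Fatou's lemma give
$$\beta(1+\alpha/\gamma)\le\mathbb E[D_2^0\mid D_2^0>0]\le d\bar h,$$
which proves (A.4). The ratio $d/(1+\alpha/\gamma)$ moves monotonically from $\kappa$ to $\lambda$ as $\alpha$ goes from 0 to 1. Finally, $\delta x\ge\gamma$ implies $x>\lambda$, and $\lambda<\kappa$ is equivalent to $\delta<1-\delta\lambda$. ∎

## Appendix B. Proofs of Statements

### Proof of Lemma 1

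(i) Fix the salience status of each pair $(i,j)$ with $j>i$. By Lemma A.2 and dominated convergence, firm $i$'s revenue is then a continuous function of $P$. There are finitely many such functions, and which one applies depends only on $P_i,\dots,P_N$.

Choose finite price grids for firms $N,N-1,\dots,1$ in that order. Given the lower firms' grids, partition firm $i$'s price range into finitely many sets of small diameter. Do this so that, on each set, salience status is constant against each lower grid price. Take one point from each set. By uniform continuity, every price is matched within $\eta$ by a grid price, against all rival grid profiles. A Nash equilibrium of the finite game is therefore an $\eta$-equilibrium.

(ii) Simon and Zame (1990) prove the following. Suppose strategy spaces are compact metric, and a payoff correspondence is bounded and upper hemicontinuous with nonempty compact convex values. Then some Borel selection from it has a mixed Nash equilibrium.

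Apply this to the convex hull of the limiting revenue vectors at each $P$. Revenue is continuous away from salience ties, so the selection changes it only at ties. It lies between $P_iD_i^0$ and $P_iD_i^+$.

(iii) Take any Borel payoffs between these bounds. Let $\eta_n$-equilibria $\sigma^n$ converge weakly to $\sigma$, with revenues $r^n\to r$ and $\eta_n\to0$. Constant sequences with $\eta_n=0$ are allowed. Continuity of $D_i^0$ gives (1).

The shortfall of a price's payoff from $r_i^n+\eta_n$ is nonnegative and has mean $\eta_n$ under $\sigma_i^n$. Each neighborhood of $y\in\operatorname{supp}\sigma_i$ eventually has $\sigma_i^n$-mass bounded away from zero. So, along a subsequence, there are prices $y_n\to y$ whose payoffs tend to $r_i$. Upper semicontinuity of $D_i^+$ gives (2). ∎

### Proof of Lemma 2

Let $N=3$ and $c_0=\min\operatorname{supp}\sigma_3$. By (2), $r_3\le c_0\mathbb ED_3^0(a,b,c_0)$. By charging $c_0$, firm 2 sells to $(c_0/q_2,\min\{1,a-c_0\})$, which contains $X_3(a,b,c_0)$. By charging $c_0$, firm 1 sells to $(c_0/q_1,1)$ whenever $b>c_0$. If $b\le c_0$, then $X_3(a,b,c_0)$ is empty. Now apply (1).

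In a pure outcome, let firm $i$ cut its price to $P_{i+1}$. It keeps $X_i$, and it now outranks and beats $i+1$. A type in $X_{i+1}$ is therefore shown $i$ together with a member of her former shortlist, and she buys $i$. Thus $r_i\ge P_{i+1}(D_i^0+D_{i+1}^0)>r_{i+1}$. ∎

### Proof of Proposition 1(i)

**Step 1: Demand at $P^*$.** For a middle firm, (3) gives $h-m=b/\lambda$ and $t-m=b/\gamma\ge m$. Together with the first and last equations, this yields
$$1>m_{12}>\dots>m_{N-1,N}>z_N,\qquad m_{ji}\ge m_{i-2,i}\ge2m_{i-1,i}\quad(j<i-1).$$
By Lemma A.1(c), each firm sells to all types between its adjacent thresholds, and no type below $z_N$ buys. So $r_1^*=(P_1^*)^2$, and a middle firm earns $\varphi^2/(4\lambda)$ in local units.

Also, $2z_{i+1}$ is a weighted average of $z_i$ and $z_{i+2}$, and $2z_N=z_{N-1}$. Induction from the bottom gives $z_{i+1}\le z_i/2$.

**Step 2: Deviations.** Let firm $i$ charge $y$. Firm $N$ earns at most $y(m_{N-1,N}-z_N)_+$, which $P_N^*$ maximizes. Let $i<N$.

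Suppose $y\le P_i^*/2$. Firm 1 earns at most $P_1^*/2\le r_1^*$. A middle firm earns at most $ya\le(\varphi/4)(\varphi/\lambda)$, by Lemma A.2.

Suppose $y>P_i^*/2$, so that $D_i=D_i^0$. Firm 1 cannot gain, by (A.3). A middle firm with $y\le\varphi$ has demand at most $\max\{h-m,h-\delta t\}$, by Lemma A.1(a) and (b). The first term gives revenue $y(\varphi-y)/\lambda\le\varphi^2/(4\lambda)$. Since $t\le\varphi/\gamma$ and $\varepsilon\le1/4$, the second gives
$$y(\varphi-y)+\varepsilon yt\le\frac{\varphi^2}{4}+\frac{\varphi^2}{4\gamma}=\frac{\varphi^2}{4\lambda}.$$
If $y>\varphi$, any positive revenue is at most
$$y(h-\delta m)\le\varepsilon\varphi t+(y-\varphi)(\varepsilon t-\delta y/\gamma)\le\varepsilon\varphi t\le\frac{\varphi^2}{4\lambda}.$$
So $P^*$ is a Nash equilibrium.

**Step 3: Uniqueness among pure outcomes.** In a pure admissible outcome, every $D_i^0$ is positive. Thus $\delta L_{i+1}<m_{i,i+1}$ and $z_i<m_{i,i+1}$. Near its price, firm 1 has demand $1-h$, so the first equation of (3) holds.

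Suppose the first $i-1$ equations hold. Then $1>m_{12}>\dots>m_{i-1,i}$. By equation $i-1$, the value of $m_{i-1,i}$ at price $P_i/2$ is half the current $m_{i-2,i}$, or $1/2$ if $i=2$. So the upper bound in Lemma A.1(c) is $m_{i-1,i}$ for all prices from $P_i/2$ to slightly above $P_i$.

If $i=N$, demand is locally $m_{N-1,N}-z_N$. If $i<N$, averaging gives $m_{j,i+1}\ge\min\{t,h\}$ for $j<i$. Lemma A.3 then excludes niche prices, so demand is locally $h-m$. In either case the first-order condition is equation $i$. ∎

### Proof of Proposition 1(ii)

Fix an admissible outcome. Unless stated otherwise, $h,m,t$ are evaluated at $(a,\beta,c)$. Write $D(y)=D_2^0(a,y,c)$. Let $\Delta(a,b)$ be the left derivative of firm 3's revenue at $\bar c$. That revenue is uniformly Lipschitz in its own price, so $\mathbb E\Delta\ge0$. Also, $\Delta\le0$ wherever $D_3^0=0$.

**Step 1: $\delta x<\gamma$.** Suppose instead that $\beta/\gamma\ge\bar h/\delta$. Lemma A.4(iii) gives $\beta<x\le\kappa\le\varepsilon/\delta\le1/3$. Part (i) of that lemma then gives $1-\bar h>3/16>\beta/3$.

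Consider a cut from $\beta$ to $2\beta/3$. Put
$$\zeta=2\bar z_2/3,\qquad G(a,c)=2D(2\beta/3)-3D(\beta).$$
Optimality of $\beta$ requires $\mathbb EG\le0$. By Lemma A.1(c),
$$D(2\beta/3)\ge h+\beta/3-\max\{m-\beta/(3\gamma),\,\zeta\}.$$
The first entry attains the maximum iff $c/q_3\le\zeta$.

*First suppose $c/q_3\le\zeta$.* If $D(\beta)=0$, then $G\ge0$. In a shared state, $m>\beta/(3\gamma)$ gives $G>\beta/\gamma-h\ge0$. In a niche state with $D(\beta)>0$, put $M=\max\{m,t\}\ge h-\beta/3$. Then
$$G\ge-h+\frac{2\beta}{3}+\frac{2h}{3\delta}+(3\delta-2)M>\frac{(3\delta-1)(3\delta-2)}{3\delta}\,h>0.$$

*Now suppose $c/q_3>\zeta$.* Since $r_3>0$ and $\mathbb E\Delta\ge0$, some support price $b_0$ satisfies $(b_0-\bar c)/\gamma>\bar z_3$ and $\mathbb E_a\Delta(a,b_0)\ge0$. We claim that $G(a,c)\ge\Delta(a,b_0)$, strictly when $D(\beta)>0$.

- If $D(\beta)=0$, then $G\ge2(a-q_1\zeta)_+\ge\mu(a-q_1\bar z_3)_+\ge D_3^0(a,b_0,\bar c)\ge\Delta$.
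- In a shared state, $(a,b_0,\bar c)$ is also shared. Lemma A.1(e) gives
$$\Delta=\frac{b_0-2\bar c}{\gamma}-2\bar z_3\le2m-\frac{\beta}{\gamma}-2\zeta<3m-h-2\zeta<G.$$
- In a niche state with $D(\beta)>0$, put $\ell=\max\{\delta t,3\zeta/2\}$. Then $t>0$ and $D(\beta)\le h-\ell$. By (A.2) and Lemma A.1(e),
$$G>3\ell-t-2\zeta\ge\max\{0,t-2\zeta\}\ge\Delta.$$

Since prices are independent, $\mathbb E_aG(a,c)\ge0$ for every support price $c$. The inequality is strict whenever $\mathbb E_aD(\beta)>0$. As $r_2>0$, we obtain $\mathbb EG>0$, a contradiction.

Lemma A.4(ii) now applies. Write $s=\bar a=(1+\mathbb Eb)/2\in(1/2,1)$, so that $r_1=s^2$.

**Step 2: Bounds on $\bar z_2$ and $\bar z_3$.** By Lemma A.3, halving $\beta$ is strictly profitable in every niche state with positive demand. In a shared state,
$$D(\beta/2)-2D(\beta)\ge(3m+\beta-2h)/2.$$
So some shared state has $3m+\beta\le2h$. In that state,
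$$q_1\bar z_2=\beta+\bar z_2<\beta+m\le2s/3.$$

This also shows that $(\beta-\bar c)/\gamma<1$. Wherever firm 3 has positive demand at $\bar c$, Lemma A.1(e) therefore gives
$$\Delta=w\,\frac{P_j-2\bar c}{q_j-q_3}-2\bar z_3\quad\text{for some }w\in\{\delta,1\},\ j\in\{1,2\}.\tag{B.1}$$
This is negative if $\bar z_3>z_j/2$. Hence $\bar z_3\le\bar z_1/2$, that is, $q_1\bar z_3\le s/2$.

**Step 3: Firm 1 does not randomize.** We show that every $a<s$ violates (2).

If $a\le s/2$, revenue is at most $a<s^2$. If $a\ge2s/3$, then $z_1>\bar z_2$, and revenue is at most $a(2s-a)<s^2$.

Let $s/2<a<2s/3$, so that $z_1>\bar z_3$. On the open set $\{z_1>z_3\}$, a buyer outside $X_1$ must be shown $\{1,2\}$ with $z_1\le z_2$. She then has $\theta\ge\delta t\ge\delta z_1\ge\delta h$. Thus $D_1^+\le1-\delta h$ in every state, and revenue is at most $a(2s-3a/4)<s^2$.

**Step 4: $\beta\le3\omega/4$, where $\omega=\lambda s$.** Now $a=s$ surely. The shared state from Step 2 shows that $(s,b,\bar c)$ is shared for every support price $b$. So $j=2$ in (B.1), and $\bar z_3\le\bar z_2/2$. In particular, $c<\beta/2$ in every state, and
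$$D(y)\ge(\varphi-y)/\lambda\quad\text{for }\beta/2\le y\le\beta,\qquad\varphi=\omega+\mu c.$$

If $\beta\ge\omega$, then $\varphi<3\beta/2$. Halving is then profitable in shared states as well as niche states, a contradiction.

Suppose $3\omega/4<\beta<\omega$. By (A.1) and (A.3),
$$\lambda D(\beta)\le\varphi-\beta+(\beta-3\omega/4-\mu c)_+.$$
The gain from charging $\omega-\beta/2$, multiplied by $\lambda$, is therefore at least
$$(3\beta/2-\omega)(\beta/2-\mu c)-\beta(\beta-3\omega/4-\mu c)_+.$$
This expression is concave in $\mu c$. It equals $\beta(\omega-\beta)/4>0$ at $\mu c=0$ and zero at $\mu c=\beta/2$. So it is positive in every state, again a contradiction.

**Step 5: Firms 2 and 3 do not randomize.** We have $c\ge r_3>0$. By (A.1) and Step 4, every state is shared at all prices $y$ up to and slightly above $\beta$. For such $y>\beta/2$, firm 2 earns $y(\mathbb E\varphi-y)/\lambda$. Thus $\beta=\mathbb E\varphi/2$ and $r_2=\beta^2/\lambda$, and other prices in this range earn less. A price $y\le\beta/2$ earns at most $y(s-y)<\beta s/2\le r_2$. By (2), firm 2 charges $\beta$ surely.

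Firm 3's revenue is at most $c(m-z_3)_+$, with equality near $\bar c$. So $\bar c$ is its only optimal price. The outcome is pure, and part (i) identifies it as $P^*$. ∎

### Proof of Proposition 1(iii)

Choose $0<\gamma<4\varepsilon-1$ and $q_3\ge\gamma/\delta$, and let $q_4\uparrow q_3$. By (3) and $P_4^*\le P_3^*/2$, we have $P_3^*\to0$. Let firm 2 charge $\varphi$, so that $h=m=t$. In the limit, $t=\varphi/\gamma$, $z_2\le\delta t$, and $m_{1k},m_{2k}\le t$ for all $k\ge3$. Types in $(\delta t,t)$ are therefore shown $\{1,2\}$ and buy product 2. The deviation earns at least $\varepsilon\varphi^2/\gamma$ in the limit, which exceeds $r_2^*=(1+\gamma)\varphi^2/(4\gamma)$. ∎

### Proof of Proposition 2

We use the expansion
$$4R(\lambda)=\sum_{n\ge0}(2n+1)(\lambda/4)^n>1+\frac{3\lambda}{4}+\frac{5\lambda^2}{16}.$$

**Case 1: $\delta x<\gamma$.** By Lemma A.4,
$$r_1+r_2\le(\bar h+\beta)(1-\bar h)+\beta\bar h\le\frac14+\frac{x}{2+x}.$$
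It suffices to show that $F:=\delta+4\delta x/(2+x)<4R(\lambda)$. Since $x\le\max\{\lambda,\kappa\}$, the following three subcases are exhaustive.

(a) If $x\le\lambda$, then $4F\le(6+15\lambda)/(2+\lambda)$. The claim follows from
$$(2+\lambda)\left(4+3\lambda+\tfrac54\lambda^2\right)-(6+15\lambda)>2-5\lambda+\tfrac{11}{2}\lambda^2>0.$$

(b) If $\lambda\le1/6$, then $x<\gamma/\delta$ and $\delta\le3/4$ give
$$F\le\delta+\frac{4\delta\gamma}{2\delta+\gamma}\le\frac34+\frac{6\lambda}{3-\lambda}\le\frac34+\frac{9\lambda}{4}\le1+\frac{3\lambda}{4}.$$

(c) If $\lambda\ge1/6$ and $x\le\kappa$, then $F\le\delta+4\delta\varepsilon/(2+\varepsilon-2\delta\lambda)$. This is at most $1+3\lambda/4$ provided that
$$H(\lambda):=(\varepsilon+3\lambda/4)(2+\varepsilon-2\delta\lambda)-4\delta\varepsilon\ge0.$$
The function $H$ is concave. Since $\varepsilon\ge1/4$,
$$H(1/6)=\frac{(4\varepsilon-1)(32\varepsilon-5)}{24}\ge0,\qquad H(1)=\frac{7\varepsilon(4\varepsilon-1)}{4}\ge0.$$

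**Case 2: $\delta x\ge\gamma$.** By Lemma A.4(iii), $\lambda<x\le\kappa$ and $\delta<1-\delta\lambda$. Hence
$$\delta\kappa<\varepsilon,\qquad \gamma(1-\kappa)=\frac{\delta\lambda}{1-\delta\lambda}<\lambda.$$
Also $\delta=(1-\kappa)/(1-\kappa\lambda)$, so $\gamma\le\delta\kappa$ implies $\lambda\le\kappa(1-\kappa)$.

Substituting $x\ge\gamma/\delta$ into (A.4) gives $\alpha(\varepsilon+\delta\kappa)\le\delta\kappa-\gamma$, so $\alpha<1/2$. Inequality (A.4) also gives $x\alpha\le\gamma(d-x)$. Therefore
$$xd=x\kappa+(1-\kappa)x\alpha\le x\kappa+\lambda(\kappa-x)+\lambda\alpha(1-\kappa)\le\kappa^2+\frac{\lambda(1-\kappa)}{2}=:\rho.$$
It follows that
$$r_1+r_2\le(1+\kappa)\bar h(1-\bar h)+\rho\bar h^2\le\frac{(1+\kappa)^2}{4(1+\kappa-\rho)}.$$

Put $W=1+\kappa-\kappa^2\in[1,5/4]$. Then $(1-\kappa)(1+\kappa)^2=W-\kappa^3$ and $1+\kappa-\rho\ge W(1-\lambda(1-\kappa)/2)$. So
$$4\delta(r_1+r_2)\le\frac{1-\kappa^3/W}{(1-\kappa\lambda)(1-\lambda(1-\kappa)/2)}\le\frac{1-4\kappa^3/5}{1-\lambda(1+\kappa)/2}.$$
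Finally, $\lambda(1+\kappa)\le\kappa$ and $7\kappa/8-1/4\le49\kappa^2/64$ give
$$\left(1+\frac{3\lambda}{4}\right)\left(1-\frac{\lambda(1+\kappa)}{2}\right)\ge1-\lambda\left(\frac{7\kappa}{8}-\frac14\right)\ge1-\frac{49}{64}\kappa^3>1-\frac45\kappa^3.$$
Thus $4\delta(r_1+r_2)<1+3\lambda/4<4R(\lambda)$. ∎

### Proof of Lemma 3

Apply Proposition 1 and Lemmas 1 and 2 at $\delta=1$. By (3), $2P_1^*=1+P_2^*$ and $2P_2^*\ge\lambda P_1^*$. Thus $P_1^*\ge2/(4-\lambda)$ and $P_2^*\ge\lambda/(4-\lambda)$. Hence
$$r_1^*+r_2^*=(P_1^*)^2+(P_2^*)^2/\lambda\ge R(\lambda).\qquad∎$$

### Proof of Proposition 3

Take an admissible outcome that is pure or has $N=3$. By Lemma 2, every assortment earns at most $\tau\delta(r_1+r_2)$. If $\delta\ge3/4$, this equals $\delta\Pi^g<\Pi^g$ by Proposition 1. If $\delta\le3/4$, it is below $\tau R(\lambda)\le\Pi^g$ by Proposition 2 and Lemma 3. Lemma 1(iii) now gives (i) and (iii).

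If (ii) failed, some assortment would earn at least $\Pi^g$ along a sequence of $\eta_n$-equilibria with $\eta_n\to0$. By compactness, a subsequence of strategies and revenues converges. Its limit is an admissible outcome with profit at least $\Pi^g$, a contradiction. ∎
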